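# A rule of signs for the number of optimal dividend bands in Lévy risk models with a penalty function

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper bounds in advance the number of bands needed in the optimal dividend problem with a penalty at ruin and a fixed transaction cost. The risk process is a Lévy process whose jumps, in either direction, have completely monotone densities. It is shown that if the slope of the penalty exceeds one on $p$ separate intervals, then a strategy with at most $p+1$ bands is optimal, whatever the discount rate and the transaction cost. In particular, two bands suffice for every convex or concave penalty. The bound is attained for every $p$. Complete monotonicity cannot be dropped: claims with four phases can require arbitrarily many bands, even without a penalty.

## 1. Band strategies in Lévy risk models

*The dividend-penalty problem.* In De Finetti's problem [5], an insurer distributes dividends so as to maximize their expected present value until ruin. For the Cramér–Lundberg model, Gerber [6] showed that it is optimal to divide the reserve levels into *bands*, where capital is retained, and intervals between them, where a lump sum is paid. Avram, Palmowski and Pistorius [3] treated spectrally negative Lévy processes, adding a fixed cost per payment and a penalty that depends on the deficit at ruin. They gave a recursion which produces the bands one at a time from Gerber–Shiu functions.

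*Single-band policies.* Conditions under which one band suffices have been studied extensively, following [2]. Without a penalty, Loeffen [12] proved that a completely monotone Lévy density is sufficient. This was weakened to log-convexity in [10] and carried over to fixed costs in [13]. Loeffen and Renaud [14] allowed a log-convex tail and an affine penalty of slope at most one. Yuen and Yin [18] considered two-sided jumps, without penalty or costs. For other penalties, [3] covers exponential claims with exponential or affine penalties. It also gives a sufficient condition for "severe" penalties, and a criterion to be checked once the first band has been computed.

*Multiple bands.* Much less is known when these conditions fail. Azcue and Muler [4] found a model with two bands, and Albrecher and García Flores [1] found one with four. As is pointed out in [1], the available algorithms [1, 3, 17] do not tell beforehand whether finitely many bands will be enough. To the author's knowledge, no general bound on the number of bands in terms of the data has been given.

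*A rule of signs.* Such a bound is proved here for Lévy processes with completely monotone jumps [9]. This class includes stable, CGMY, normal inverse Gaussian and hyperexponential models, and the Cramér–Lundberg model with Pareto claims. The result resembles Descartes' rule: each band beyond the first must be accounted for by an interval of deficits on which the marginal penalty exceeds one. No scale function has to be computed, and upward jumps are allowed.

*Method.* The proof counts the sign changes of $v_*'-1$, where $v_*$ is the value function, in the tradition of Sturm and of the theory of total positivity [7]. The usual variation diminishing theorems do not apply directly, because the jump kernel is totally positive only on each side of the diagonal, and every band acts on all the others. This is overcome by showing that the *partial sums* of a certain cofactor expansion alternate in sign. The count is carried out for a Markov chain approximation, in the spirit of [8], and is then transferred to the Lévy process.

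*Contents.* Section 2 states the problem and the results. Section 3 contains the determinant inequalities, and Section 4 the count on the lattice. The main theorem is proved in Section 5, and the examples are constructed in Section 6. A compactness lemma is proved in the Appendix.

## 2. The control problem and the main results

Let $X$ be an integrable Lévy process with mean $\eta=\mathbb E[X_1-X_0]$ and generator
$$\Gamma f(x)=\tfrac{\sigma^2}{2}f''(x)+\eta f'(x)+\int_{\mathbb R}\big[f(x+z)-f(x)-zf'(x)\big]\nu(z)\,dz .$$
Write $\nu_\pm(z)=\nu(\pm z)$ for $z>0$.

**Assumption 1.** (i) The densities $\nu_\pm$ are completely monotone. That is, $\nu_\pm(z)=\int e^{-\mu z}\rho_\pm(d\mu)$ for measures $\rho_\pm$ on $(0,\infty)$, which may be zero.

(ii) Either $X$ has unbounded variation, or it has bounded variation and drift $c>0$.

Part (ii) holds for every spectrally negative process whose paths are not monotone.

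**Definition 2.1.** A *penalty* is a nondecreasing, right-continuous function $w:(-\infty,0]\to(-\infty,0]$ that is continuous at $0$ and satisfies $\int_1^\infty|w(-z)|\nu_-(z)\,dz<\infty$.

Put $\varphi(x)=w(x)-x$. The *index* $p(w)$ is the supremum of the integers $k\ge0$ for which there are points $u_1<v_1<\dots<u_k<v_k<0$ with
$$\varphi(u_i)<\varphi(v_i)\quad(i\le k),\qquad \varphi(v_i)>\varphi(u_{i+1})\quad(i<k).$$

For smooth $w$, the index is the number of stretches on which $w'>1$, separated by stretches on which $w'<1$. Since $\nu_-$ is log-convex or zero, $\nu_-(z-a)\le C_a\nu_-(z)$ for $z\ge a+1$. The integrability condition is therefore unaffected by shifts.

Fix a discount rate $q>0$ and a transaction cost $K\ge0$. A strategy $\pi$ is an adapted, nondecreasing, right-continuous process $D$ with $D_{0-}=0$ and $\Delta D_t\le(X_t-D_{t-})^+$. The reserves are $U=X-D$, and the ruin time is $\tau=\inf\{t\ge0:U_t<0\}$. Two further conventions apply.

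- If $K>0$, then $D$ is a step process. Its number of jumps in $[0,t]$ is denoted by $N_t$.
- If $X$ has bounded variation and $\nu_-$ has finite mass, then, as in [3], ruin must be caused by a claim. Thus $U_\tau<0$ on $\{\tau<\infty\}$.

The control problem is
$$v_*(x)=\sup_\pi v_\pi(x),\qquad v_\pi(x)=\mathbb E_x\Big[\int_{[0,\tau]}e^{-qt}(dD_t-K\,dN_t)+e^{-q\tau}w(U_\tau)\Big].\tag{2.1}$$
A strategy is *optimal* if it attains $v_*(x)$ for every $x\ge0$.

**Definition 2.2.** A *strategy with $N$ bands* is given by levels
$$0=a_1\le b_1<a_2<b_2<\dots<a_N<b_N<a_{N+1}=\infty .$$

- If $K=0$, reserves in $(b_i,a_{i+1}]$ are reduced at once to $b_i$, and the reserves are reflected downward at $b_i$.
- If $K>0$, reserves in $[b_i,a_{i+1}]$ are reduced at once to a level $c_i\in[0,b_i)$ lying outside all these intervals.

No other dividends are paid.

These rules define $U$ unambiguously, since moving to a higher band requires a jump whose size is bounded below.

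**Theorem 2.3 (Rule of signs).** *Let Assumption 1 hold, and let $q>0$ and $K\ge0$.*

*(i) If $p(w)<\infty$, then some strategy with at most $p(w)+1$ bands is optimal.*

*(ii) If $\nu_-$ is a sum of $n$ exponentials, then for every penalty some strategy with at most $\lceil n/2\rceil+1$ bands is optimal.*

Reading off the index gives the following.

**Corollary 2.4.** *Under Assumption 1, for all $q>0$ and $K\ge0$:*

*(i) one band suffices if $w(x)-x$ is nonincreasing;*

*(ii) two bands suffice if $w$ is convex, or concave, or if $w(x)-x$ is nondecreasing;*

*(iii) $\lceil d/2\rceil+1$ bands suffice if $w$ is a polynomial of degree $d$, and $k+1$ bands suffice if $w$ is a step function with $k$ jumps.*

The next two results show that the bound cannot be lowered and that Assumption 1(i) cannot be omitted.

**Theorem 2.5.** *Fix $\sigma$ and $\nu$ satisfying Assumption 1 with unbounded variation, and suppose that $\rho_-$ has infinite support. Let $K=0$ and $p\ge1$. There exist $\eta>0$, $q>0$ and a penalty of index $p$ for which no strategy with at most $p$ bands is optimal.*

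**Theorem 2.6.** *Let $K=0$ and $w=0$. For every $N$ there is a Cramér–Lundberg model with positive loading and phase-type claims of order four, and a rate $q>0$, for which no strategy with at most $N$ bands is optimal.*

It is not claimed that complete monotonicity is necessary for the rule to hold in every individual model.

## 3. Alternating partial sums

A matrix is *strictly totally positive* (STP) if all its minors are positive. By Fekete's criterion [15, Chapter 2], it suffices that the minors formed from consecutive rows and consecutive columns be positive.

**Lemma 3.1.** *Let $A$ be an $n\times(n-1)$ STP matrix, and let $v\in\mathbb R^n$ satisfy $v_k=0$ for $k<j$. If rows $j,\dots,n$ of $[v\,|\,A]$ form an STP matrix, then $(-1)^{j-1}\det[v\,|\,A]>0$.*

*Proof.* Scale the rows so that $v_k=1$ for $k\ge j$. For every $k>j$, replace row $k$ by its difference with the original row $k-1$. The determinant is unchanged, $v$ becomes the $j$th unit vector, and $A$ becomes a matrix $A'$.

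Consider a minor of $A'$ with consecutive rows starting at row $k$. If $k\le j$, it equals the corresponding minor of $A$. If $k>j$, it equals the minor of $[v\,|\,A]$ obtained by adjoining row $k-1$ and the column $v$. In both cases it is positive, so $A'$ is STP. Expansion along the first column finishes the proof. ∎

**Lemma 3.2.** *Let $x_1<\dots<x_n$ and $x_1=y_0>y_1>\dots>y_{n-1}>y_n=-\infty$. There is a nonzero vector $\alpha\in\mathbb R^n$ such that, for $j=1,\dots,n$, each of the following quantities is zero or has the sign $(-1)^{j-1}$:*

*(a) $\alpha_j$;*

*(b) $\sum_{k=1}^n\alpha_k\nu_-(x_k-y)$, for $y_j<y<y_{j-1}$;*

*(c) $\sum_{k\ge j}\alpha_k\nu_-(x_k-y)$, for $y_1<y<x_j$;*

*(d) $\sum_{k\le j}\alpha_ke^{\lambda x_k}$, for $\lambda\ge0$.*

*Proof.* The case $n=1$ is trivial. It may be assumed that $\rho_-$ has infinite support. Indeed, otherwise add $\varepsilon e^{-z}/z$ to $\nu_-$, normalize $\alpha$, and take a limit point as $\varepsilon\downarrow0$.

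The matrix $(e^{s_it_j})$ is STP whenever $(s_i)$ and $(t_j)$ are increasing. By the Cauchy–Binet formula for integrals, the matrix with entries
$$\nu_-(x_k-u_l)=\int e^{-\mu x_k}e^{\mu u_l}\rho_-(d\mu)$$
is therefore STP whenever the $u_l$ are decreasing and lie below all the $x_k$. It remains STP when $(e^{\lambda x_k})_k$, with $\lambda\ge0$, is appended as a last column, because $\lambda>-\mu$ for $\rho_-$-almost every $\mu$.

Let $A=(\nu_-(x_k-y_l))_{k\le n,\,l\le n-1}$, and define $\alpha$ by
$$\sum_k\alpha_kv_k=\det[v\,|\,A].$$
Then (a) is immediate. For (b), move the first column past $j-1$ others to obtain an STP matrix. Statement (c) is Lemma 3.1 with $v_k=\nu_-(x_k-y)\mathbf 1_{\{k\ge j\}}$.

For (d), take $v_k=e^{\lambda x_k}\mathbf 1_{\{k\le j\}}$ and reverse the order of both the rows and the columns of $[A\,|\,v]$. This preserves minors, so Lemma 3.1 shows that $\det[A\,|\,v]$ has the sign $(-1)^{n-j}$. Hence $\det[v\,|\,A]$ has the sign $(-1)^{j-1}$. ∎

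## 4. The rule of signs on a lattice

In Sections 4 and 5, $p$ stands for $p(w)$ in case (i) of Theorem 2.3 and for $\lceil n/2\rceil$ in case (ii).

### 4.1. The approximating problem

For $\delta>0$, let $X^\delta$ be the random walk on $\delta\mathbb Z$ that jumps by $z\ne0$ at rate
$$r(z)=\delta\nu(z)+\Big(\frac{\sigma^2}{2\delta^2}+\frac{m_\delta^+}{\delta}\Big)\mathbf 1_{\{z=\delta\}}+\Big(\frac{\sigma^2}{2\delta^2}+\frac{m_\delta^-}{\delta}\Big)\mathbf 1_{\{z=-\delta\}} .$$
Here $m_\delta=\eta-\sum_zz\,\delta\nu(z)$, and $m_\delta^\pm$ are its positive and negative parts. Let $R=\sum_zr(z)$ and let $\Gamma_\delta$ be the generator. The walk has mean $\eta$. Since $\nu_\pm$ are monotone, $\delta m_\delta\to0$ and $X^\delta$ converges weakly to $X$. In the bounded variation case, $m_\delta\to c$.

Choose lattice points $M=M_\delta>K$ with $M_\delta\to\infty$. Consider (2.1) for $X^\delta$, with payments in $\delta\mathbb N$ made at time zero and at jump times. Require that reserves above $M$ be reduced at once to a level in $[0,M]$.

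This is a discounted decision problem with finitely many post-payment states. Its value $V^\delta$, extended by $w$ to the negative sites, is the unique solution of the Bellman equation. In terms of
$$G(x)=V^\delta(x)-x,\qquad h(x)=(q-\Gamma_\delta)V^\delta(x),$$
that equation gives
$$G(x)\ge G(y)-K\quad(0\le y<x),\qquad h\ge0\ \text{ on }[0,M].\tag{4.1}$$
It also gives
$$G(x)=\max_{0\le y<x}G(y)-K\quad\text{on }P_\delta:=\{0\le x\le M:h(x)>0\}\cup\{x>M\},\tag{4.2}$$
and $0\notin P_\delta$. Throughout this section, intervals are intervals of lattice points.

Put $g(x)=G(x)-G(x-\delta)$ and $\Delta h(x)=h(x)-h(x-\delta)$. Taking differences in the definition of $h$ yields
$$\Delta h(x)=q\delta+(q+R)g(x)-\sum_{y\ne x}r(y-x)g(y),\qquad\delta\le x\le M.\tag{4.3}$$
By (4.1) and (4.2),
$$x\in P_\delta\ \Rightarrow\ g(x)\le0\ \text{ and }\ g(x+\delta)\ge0.\tag{4.4}$$
So $g(x)>0$ forces $h(x)=0$, and $g(x)<0$ forces $h(x-\delta)=0$. Consequently
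$$g(x)\,\Delta h(x)\le0,\qquad\delta\le x\le M.\tag{4.5}$$

### 4.2. Counting the intervals of payment

**Proposition 4.1.** *The set $P_\delta$ is a union of at most $p+1$ intervals, and $g$ changes sign at most $2p+1$ times on the nonnegative sites.*

*Proof.* *Step 1: runs.* Define
$$\zeta(0)=g(0),\qquad\zeta=g-\Delta h\ \text{ on }[\delta,M],\qquad\zeta=-1\ \text{ above }M.$$
Split the nonnegative sites into consecutive intervals $J_0,\dots,J_m$, called *runs*, with alternating signs $\epsilon_0,\dots,\epsilon_m$. This is done so that $\epsilon_k\zeta\ge0$ on $J_k$, with strict inequality somewhere. The last run is unbounded and negative.

By (4.4) and (4.5), $\epsilon_kg\ge0$ on $J_k$, and $\epsilon_k\Delta h\le0$ on $J_k\cap[\delta,M]$. Moreover, $\zeta<0$ at the first site of each component of $P_\delta$, and $\zeta>0$ at the first site after each bounded component. It therefore suffices to prove that there are at most $p+1$ negative runs.

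*Step 2: one inequality for each inner run.* Let $1\le k\le m-1$. If $g$ does not vanish identically on $J_k$, let $x_k$ maximize $|g|$ there. Otherwise choose $x_k\in J_k$ with $\Delta h(x_k)\ne0$. Set
$$E_k=q\delta-\sum_{y\notin J_k}r(y-x_k)g(y).$$
By (4.3),
$$E_k=\Delta h(x_k)-\Big[(q+R)g(x_k)-\sum_{y\in J_k\setminus\{x_k\}}r(y-x_k)g(y)\Big].$$
The bracket multiplied by $\epsilon_k$ is at least $q|g(x_k)|$. Hence
$$\epsilon_kE_k<0,\qquad1\le k\le m-1.\tag{4.6}$$

*Step 3: the signs contributed by the penalty.* On the negative sites, $g$ consists of the increments of $w(x)-x$. In case (i), these sites can thus be split into $2p+1$ consecutive blocks, possibly empty, on which $g$ has the weak signs $-,+,-,\dots,+,-$.

In case (ii), the negative sites enter the $E_k$ only through the $n$ sums $\sum_{y<0}e^{\mu_iy}g(y)$, where the $\mu_i$ are the exponents of $\nu_-$. By Vandermonde's determinant, $g$ may be replaced on the negative sites by a sequence supported on $n$ sites, without changing any $E_k$. The same splitting is then available.

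Including $J_0$, the sites to the left of $J_1$ form $2p+2$ alternating blocks if $\epsilon_0=+$, and $2p+1$ if $\epsilon_0=-$.

*Step 4: contradiction.* Suppose that there are at least $p+2$ negative runs, and put $\ell=m-1$. If $\epsilon_0=+$, then $\ell$ is even and at least $2p+2$. If $\epsilon_0=-$, then $\ell$ is odd and at least $2p+1$.

After inserting pairs of empty blocks, there are exactly $\ell$ blocks to the left of $J_1$. Separate them by non-lattice points $y_1>\dots>y_{\ell-1}$. On the $j$th block from the right, $g$ has the weak sign $\epsilon_0(-1)^{j-1}$.

Apply Lemma 3.2 to $x_1,\dots,x_\ell$ and these points, and multiply the resulting vector by $\epsilon_0$. Then $\alpha_k$ has the weak sign $-\epsilon_k$ and $\alpha\neq0$, so (4.6) gives
$$0<\sum_{k=1}^\ell\alpha_kE_k=q\delta\sum_{k=1}^\ell\alpha_k-\sum_yg(y)B(y),\qquad B(y)=\sum_{k:\,y\notin J_k}\alpha_kr(y-x_k).\tag{4.7}$$
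By (d) with $\lambda=0$, the sum $\sum_k\alpha_k$ has the weak sign $-\epsilon_\ell=\epsilon_m=-$. It remains to show that $g(y)B(y)\ge0$ for every $y$.

Consider first the part $\delta\nu$ of the rates. To the left of $J_1$, the claim is (b). If $y\in J_s$ with $s\ge1$, this part of $B(y)$ equals
$$\delta\sum_{k>s}\alpha_k\nu_-(x_k-y)+\delta\int e^{-\lambda y}\sum_{k<s}\alpha_ke^{\lambda x_k}\,\rho_+(d\lambda).$$
By (c), the first term has the weak sign $-\epsilon_{s+1}=\epsilon_s$. By (d), the second has the weak sign $-\epsilon_{s-1}=\epsilon_s$. Empty sums are zero.

The additional nearest-neighbour rates connect $y\in J_s$ only to $x_{s-1}$ or $x_{s+1}$, and $\alpha_{s\pm1}$ also have the weak sign $\epsilon_s$.

The right-hand side of (4.7) is therefore nonpositive, which is a contradiction. ∎

## 5. Passage to the limit and verification

The following lemma is proved in the Appendix.

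**Lemma 5.1.** *For small $\delta$, $|V^\delta(x)-x|\le C$ for all sites $x\ge0$, with $C$ independent of $\delta$. For every $L$,*
$$\lim_{\varepsilon\downarrow0}\limsup_{\delta\downarrow0}\ \sup\big\{|V^\delta(x)-V^\delta(y)|:x,y\in[0,L],\ |x-y|\le\varepsilon\big\}=0 .$$
*If $X$ has unbounded variation, then $V^\delta(0)\to w(0)$.*

Take a sequence $\delta\downarrow0$ along which $V^\delta$ converges locally uniformly on $\mathbb R_+$ to a continuous function $V$. By Proposition 4.1, the endpoints of the components of $P_\delta$ may also be assumed to converge in $[0,\infty]$.

Let $P$ be the union of those closed limit intervals that have positive length. It has at most $p+1$ components, which are denoted by $[b_i,a_{i+1}]$. Extend $V$ by $w$ to $(-\infty,0)$. From now on $G(x)=V(x)-x$, and the lattice quantities carry a superscript $\delta$.

### 5.1. The limiting equation

**Proposition 5.2.** *(i) $G$ is bounded on $\mathbb R_+$, and $G(x)\ge G(y)-K$ for $x>y\ge0$. On each component of $P$, the function $G$ is constant and equals $\max_{0\le y\le x}G(y)-K$.*

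*(ii) On $(0,\infty)$, the distribution $h=(q-\Gamma)V$ is a nonnegative, locally bounded function that vanishes outside $P$. If $K=0$, it has a right-continuous version with left limits and no upward jumps.*

*(iii) If $X$ has unbounded variation, then $V(0)=w(0)$.*

*(iv) Let $X$ have bounded variation and let $K=0$. If $\nu_-$ has infinite mass, then $V(0)\ge w(0)$, with equality if $b_1=0$. If $\nu_-$ has finite mass and $b_1=0$, then $h(0+)=0$.*

*Proof.* Parts (i) and (iii) follow from (4.1), (4.2), (4.4) and Lemma 5.1.

(ii) Move $\Gamma_\delta$ onto a test function in $C_c^\infty(0,\infty)$. The linear bound on $V^\delta$ and the integrability of $w$ then show that $h^\delta\to h$ as distributions. In particular, $h^\delta\ge0$ is locally bounded in $L^1$. Away from $P$ and finitely many points, $h^\delta$ vanishes for small $\delta$. It is thus enough to bound $h^\delta$ locally uniformly, as in the Lewy–Stampacchia inequality for obstacle problems [11].

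Suppose $K=0$. Then $g^\delta\ge0$ on the positive sites, $g^\delta\ge-\delta$ on the negative sites, and $g^\delta(0)$ is bounded. If $x\notin P_\delta$, then $\Delta h^\delta(x)\le0$. If $x\in P_\delta\cap[2\delta,M]$, then $g^\delta(x)=0$, and (4.3) gives
$$\Delta h^\delta(x)\le\delta\Big(q+\sum_{z>x}\delta\nu_-(z)+\nu_-(x)|g^\delta(0)|\Big).$$
On each compact subset of $(0,\infty)$, the function $h^\delta(x)-C'x$ is therefore nonincreasing, for some $C'$ independent of $\delta$. Together with the $L^1$ bound, this gives local boundedness. The monotonicity passes to $h$.

Suppose $K>0$, and fix $L$. By Lemma 5.1 there is $\varepsilon>0$ such that, for small $\delta$, the oscillation of $G^\delta$ over subintervals of $[0,L]$ of length $\varepsilon$ is less than $K$. For $x\in P_\delta\cap[0,L]$, the maximum in (4.2) is then attained below $x-\varepsilon$. By (4.1), $G^\delta(u)\ge G^\delta(x)$ for all $u\ge x-\varepsilon$. Hence
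$$h^\delta(x)\le qV^\delta(x)-\eta+\sum_{z<-\varepsilon}r(z)\,|G^\delta(x+z)-G^\delta(x)|,$$
and the right-hand side is bounded uniformly in $\delta$.

(iv) Here $V^\delta$ is increasing on the nonnegative sites. The equation $h^\delta(0)=0$ therefore gives
$$qV^\delta(0)\ge\sum_{z>0}\delta\nu_-(z)\big(w(-z)-V^\delta(0)\big).$$
If $\nu_-$ has infinite mass and $V(0)<w(0)$, the right-hand side tends to $+\infty$, which is impossible.

If $b_1=0$, some component of $P_\delta$ converges to an interval $[0,a']$ with $a'>0$. Let $b^\delta$ be the site just below it, so that $b^\delta\to0$. Then $h^\delta(b^\delta)=0$, which reads
$$qV^\delta(b^\delta)=m_\delta+\sum_z\delta\nu(z)\big(V^\delta(b^\delta+z)-V^\delta(b^\delta)\big).$$
The terms with $z>0$ have a bounded sum, because $V^\delta$ has slope one on that component. If $\nu_-$ has infinite mass and $V(0)>w(0)$, the sum of the terms with $z<0$ tends to $-\infty$, which is impossible. If $\nu_-$ has finite mass, dominated convergence gives
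$$qV(0)=c+\int(V(z)-V(0))\nu(z)\,dz,$$
and this says that $h(0+)=0$. ∎

### 5.2. Proof of Theorem 2.3

Let $\varrho_\varepsilon$ be a smooth probability density with compact support in $(0,\varepsilon)$, and put
$$S(x)=\int V(x+y)\varrho_\varepsilon(y)\,dy,\qquad h_\varepsilon(x)=\int h(x+y)\varrho_\varepsilon(y)\,dy .$$
Then $(q-\Gamma)S=h_\varepsilon\ge0$ on $\mathbb R_+$, and $S(x)-S(y)\ge x-y-K$ for $x>y\ge0$. The derivatives $S'$ and $S''$ are bounded on $[-1,\infty)$.

For any strategy, Itô's formula gives
$$S(x)=\mathbb E_x\Big[\int_0^\tau e^{-qt}\big(h_\varepsilon(U_t)\,dt+S'(U_t)\,dD^c_t\big)+\sum_{t\le\tau}e^{-qt}\big(S(U_t+\Delta D_t)-S(U_t)\big)+e^{-q\tau}S(U_\tau)\Big].\tag{5.1}$$
The local martingale is a martingale because $X$ and the penalty are integrable. The term at infinity vanishes because $S$ grows linearly. The compensation formula shows that $\mathbb E_x[e^{-q\tau}|w(U_\tau)|]<\infty$, so that
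$$\mathbb E_x[e^{-q\tau}S(U_\tau)]\to\mathbb E_x[e^{-q\tau}V(U_\tau)]\qquad\text{as }\varepsilon\downarrow0 .$$

*Upper bound.* One has $V(U_\tau)=w(U_\tau)$ unless $U_\tau=0$. In the bounded variation case, $X$ started at $0$ stays nonnegative for a positive time. So in that case $U_\tau=0$ can occur only if $K=0$ and $\nu_-$ has infinite mass. By Proposition 5.2(iii) and (iv), $V(U_\tau)\ge w(U_\tau)$ always. Letting $\varepsilon\downarrow0$ in (5.1) gives $V\ge v_*$.

*The set $P$ is unbounded.* Otherwise $h=0$ on some half-line $(a,\infty)$. Itô's formula for $X$, stopped on passing below $a$, would then show that $S$ is bounded above. This contradicts the boundedness of $G$ on $\mathbb R_+$.

*Attainment.* Let $\pi$ be the band strategy whose intervals of payment are the components of $P$. It has at most $p+1$ bands. If $K>0$, take for $c_i$ a maximizer of $G$ on $[0,b_i]$. By Proposition 5.2(i), $c_i\notin P$, and each lump sum lowers $V$ by exactly its size less $K$. The latter statement also holds if $K=0$. Consider the terms of (5.1) under $\pi$ in turn.

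*The time integral.* One has $h_\varepsilon(U_t)\to0$ boundedly, for almost every $t<\tau$. If $K>0$, this holds because $U_t\notin P$. If $K=0$, the reserves may also sit at a barrier $b_i$. When $b_i>0$, the function $h$ vanishes to the left of $b_i$ and has no upward jump, so $h(b_i+)=0$. When $b_1=0$, either $h(0+)=0$ by Proposition 5.2(iv), or reflection at $0$ causes immediate ruin.

*The payments.* If $K=0$ and $\varepsilon$ is small, then $S'=1$ on $[b_i,a_{i+1}-\varepsilon]$. Continuous payments and small lump sums therefore contribute exactly their size. For every $K$, the remaining lump sums have sizes bounded below, so their expected discounted number is finite. Each of them contributes its size less $K$, up to an error of at most $2\sup_{\mathbb R_+}|S-V|$, which tends to zero.

*The terminal term.* Under $\pi$, the event $U_\tau=0$ can occur only if $X$ has unbounded variation, or if $K=0$, $b_1=0$ and $\nu_-$ has infinite mass. In both cases $V(0)=w(0)$.

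Letting $\varepsilon\downarrow0$ gives $V=v_\pi$. Hence $V=v_*$ and $\pi$ is optimal. ∎

## 6. Examples

### 6.1. Penalties that require $p+1$ bands

*Proof of Theorem 2.5.* Let $\bar\nu(x)=\int_x^\infty\nu_-(z)\,dz$ and $\psi_s(x)=\int_s^{s+1}\bar\nu(x+t)\,dt$. The span of the functions $1,x,\psi_1,\dots,\psi_{2p-1}$ contains a nontrivial combination
$$\Lambda(x)=\kappa x-\eta_0+\sum_{s=1}^{2p-1}m_s\psi_s(x)$$
with $\Lambda=\Lambda'=0$ at $x=1,\dots,p$. Its second derivative is
$$\Lambda''(x)=\int e^{-\mu x}(1-e^{-\mu})\sum_sm_se^{-\mu s}\,\rho_-(d\mu).$$
This is the Laplace transform of a nonzero signed measure with at most $2p-2$ sign changes. By Laguerre's rule of signs [7], $\Lambda''$ has at most $2p-2$ zeros, counted with multiplicity.

Rolle's theorem now shows that the zeros of $\Lambda$ are exactly the $p$ prescribed double zeros, and that $\Lambda''$ has no zero in $[p,\infty)$. Choose the sign so that $\Lambda\ge0$. Then $\Lambda$ is strictly convex and increasing on $[p,\infty)$, so it may be normalized by $\kappa=1$. It lies above its asymptote there, which gives $\eta_0>p$.

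Fix $\theta>0$ with $\theta\max_s|m_s|\le1$. Define
$$w(0)=0,\qquad w'=1+\theta\sum_sm_s\mathbf 1_{(-s-1,-s)},\qquad\eta=\theta\eta_0,\qquad q=\theta(1-\varepsilon).$$
Then $w$ is a penalty of index at most $p$. Let $V_0$ equal $x$ on $\mathbb R_+$ and $w$ on $(-\infty,0)$. A direct calculation gives
$$h_0(x):=(q-\Gamma)V_0(x)=\theta\big(\Lambda(x)-\varepsilon x\big),\qquad x>0 .$$
In particular $h_0\ge-O(\varepsilon)$. The upper bound argument of Section 5.2 applies to $V_0+C\varepsilon\mathbf 1_{\mathbb R_+}$ for a suitable constant $C$. Paying out everything at once has value $V_0$. So the nondecreasing function $F=v_*-V_0$ tends to zero uniformly as $\varepsilon\downarrow0$. With $f=(q-\Gamma)F$, it follows that $h=h_0+f$ converges to $\theta\Lambda$ as a distribution.

Suppose that, along a sequence $\varepsilon\downarrow0$, a strategy with at most $p$ bands is optimal. Inside its bands $v_*$ is $q$-harmonic, so $h=0$ there. Since $\Lambda$ vanishes on no interval, the length of the part of each band within $[0,p+1]$ tends to zero. The first band starts at $0$, and there are at most $p-1$ others. Hence, for small $\varepsilon$, some $i\in\{1,\dots,p\}$ lies inside an interval of payment $(b,a)$.

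On this interval $F$ is constant, and
$$f(x)=qF(x)+\int\big(F(x)-F(x+z)\big)\nu(z)\,dz$$
is nonincreasing. If $b>0$, Proposition 5.2(ii) gives $h(b+)=0$, so that $f(i)\le-h_0(b)\le\theta\varepsilon b$. If $b=0$, then $F=0$ on $(-\infty,a)$ and $f(i)\le0$. In either case
$$h(i)=f(i)-\theta\varepsilon i<0,$$
contrary to Proposition 5.2(ii).

So for small $\varepsilon$ at least $p+1$ bands are needed. By Theorem 2.3, the index of $w$ is exactly $p$. ∎

### 6.2. Claims with four phases

*Proof of Theorem 2.6.* *The model.* Claims arrive at rate one. With probability $\varepsilon d$, a claim is exponential with rate $1+\gamma$. Otherwise it is the lifetime of a Markov chain on $\{0,1,2\}$ started at $0$. This chain moves cyclically at rate $2\gamma/3$ and is killed in state $j$ at rate $1+\varepsilon\cos(2\pi j/3)$. The constants $d>0$ and $\gamma>0$ are chosen below.

Put $\omega=\gamma/\sqrt3$ and $s=-\gamma+i\omega$. The survival function of the claims satisfies
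$$\bar F(x)=e^{-x}\Big(1+\varepsilon d\,(e^{-\gamma x}-1)-\varepsilon\operatorname{Re}\frac{e^{sx}-1}{s}\Big)+O(\varepsilon^2e^{-x/2}),$$
and this expansion may be differentiated. Consequently
$$B(x):=\bar F(x)-\int_x^\infty\bar F=\varepsilon e^{-x}H(x)+O(\varepsilon^2),\qquad H(x)=\operatorname{Re}\frac{e^{sx}}{1-s}+\frac{d\gamma}{1+\gamma}e^{-\gamma x}.$$
Choose $d$ so that $H(x)=|1-s|^{-1}e^{-\gamma x}\big(\cos(\omega x+\vartheta)+1.1\big)$ for some phase $\vartheta$. With $T=2\pi/\omega$, one has $0<H(x+T)<H(x)$.

The derivative $H'$ is a positive multiple of $e^{-\gamma x}\big(\frac2{\sqrt3}\cos(\omega x+\vartheta')-1.1\big)$, and $2/\sqrt3>1.1$. Let $x_1<x_2<\cdots$ be the positive points at which this cosine equals one, so that $x_{j+1}=x_j+T$ and $H'(x_j)>0$. The ratio $H'(x_j+t)/H'(x_j)$ is a fixed Lipschitz function of $\gamma t\ge0$. Choose $\gamma$ so small that the ratio is at least $1-t/2$. Then
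$$\int_{x_j}^be^{-y}H'(y)\,dy\ge\tfrac12H'(x_j)\,(e^{-x_j}-e^{-b}),\qquad b>x_j.\tag{6.1}$$
Next choose $\kappa>0$ so small that
$$H(b+T)-H(b)+\kappa\int_b^{b+T}ye^y\,dy<0,\qquad0\le b\le x_N.\tag{6.2}$$
Finally, take $q=\kappa\varepsilon$ and the premium rate $c=\int_0^\infty\bar F+2q$.

*Necessary conditions.* Suppose that a band strategy is optimal, and write $V=v_*$. This function is continuous, and $V(x)-x$ is nondecreasing [3, Lemma 3.3]. Put $g=V'-1\ge0$, $k=q+\bar F$, and
$$\Lambda(x)=(1+q)V(x)-\int_0^xV(x-z)F(dz)-c=(V(0)-1)k(x)+B(x)+q(x-1)+(k*g)(x).$$
Comparison with the strategy of holding the reserves at $x$ until the first claim shows that $\Lambda\ge0$. Conditioning on the first claim shows that $\Lambda(b_i)=0$, and that $cg=\Lambda$ inside the bands. Between the bands, $g=0$.

From $\Lambda(0)\ge0$ one gets $V(0)\ge1-O(\varepsilon)$. Hence $\Lambda(x)\ge\varepsilon(\kappa x-C)$, and all barriers lie in an interval $[0,L]$ that does not depend on $\varepsilon$. Enlarge it to contain $x_{N+1}$.

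The equation $\Lambda(b_1)=0$ gives $V(0)=1+O(\varepsilon)$. Gronwall's inequality then gives $g,\Lambda=O(\varepsilon)$ on $[0,L]$. Since $k+k'=O(\varepsilon)$ and $c=1+O(\varepsilon)$, differentiation yields
$$\Lambda'+\Lambda-cg=\varepsilon\big(e^{-x}H'(x)+\kappa x\big)+O(\varepsilon^2)\qquad\text{a.e. on }[0,L].\tag{6.3}$$

*Counting.* Let $\varepsilon$ be small. Inside a band, the left-hand side of (6.3) is $\Lambda'$. If $a_i\le x_j<b_i$ for some $j\le N+1$, then (6.1) gives $\Lambda(b_i)>\Lambda(x_j)\ge0$, which is false. So no band extends across any of these points $x_j$. In particular $b_1\le x_1$.

Fix $j\le N$, and let $b_i$ be the largest barrier not exceeding $x_j$. On $(b_i,a_{i+1})$, the left-hand side of (6.3) is $e^{-x}(e^x\Lambda)'$. If $a_{i+1}\ge b_i+T$, then (6.2) gives $\Lambda(b_i+T)<0$, which is false. Thus $a_{i+1}<x_{j+1}$, and therefore $x_j<b_{i+1}\le x_{j+1}$.

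There is a barrier in each of $[0,x_1],(x_1,x_2],\dots,(x_N,x_{N+1}]$, so the strategy has more than $N$ bands. ∎

## Appendix: Proof of Lemma 5.1

In the lattice problem, the compensation formula and the monotonicity of $\nu_-$ give, for every strategy,
$$\mathbb E[e^{-q\tau};U_\tau=-z]\le q^{-1}\delta\nu_-(z)\,\mathbb E[1-e^{-q\tau}],\qquad z\ge2\delta.\tag{A.1}$$
Also, the discounted dividends are at most
$$q\int_0^\infty e^{-qt}\sup_{u\le t\wedge\tau}X^\delta_u\,dt.\tag{A.2}$$
For bounded starting points, the variables (A.2) are uniformly integrable. Indeed, the large jumps of $X^\delta$ are dominated by those of $X$, and the remaining part is bounded in $L^2$.

*Bounds.* By (A.2), $V^\delta(x)\le x+C$. Consider the strategy that pays only when forced to, and then pays everything. Its net payments are nonnegative, so (A.1) gives $V^\delta(0)\ge-C$. The lower bound for all $x$ follows from (4.1).

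*Unbounded variation.* In this case $0$ is regular for $(-\infty,0)$ for $X$ [16, Section 47]. By weak convergence, the time at which $X^\delta-X^\delta_0$ first passes below $-\varepsilon$ tends to zero in probability as $\delta,\varepsilon\downarrow0$. This time dominates $\tau$ for every strategy started in $[0,\varepsilon]$.

By (A.2), the expected dividends tend to zero. By (A.1) and the continuity of $w$ at zero, the expected discounted penalty tends to $w(0)$. Both limits are uniform over strategies. Comparing with the strategy just described gives
$$\sup_{x\in[0,\varepsilon]}|V^\delta(x)-w(0)|\to0\qquad(\delta,\varepsilon\downarrow0).\tag{A.3}$$

Now start two copies of the reserves in $[0,L]$, a distance $\varepsilon$ apart, and drive them by the same path. Let either one follow its optimal strategy, and let the other copy its payments. Stop when the lower copy would become negative or the upper copy exceeds $M$, and let both continue optimally afterwards. If a payment triggers the stopping, the lower copy pays only what it has, and so loses at most $\varepsilon$.

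Exceeding $M$ contributes $o(1)$ to the difference of the values, since $M\to\infty$ and the two values differ by a bounded amount. For fixed $u>0$, (A.1) then bounds the difference by
$$\varepsilon+\operatorname*{osc}_{[-u-\varepsilon,\,\varepsilon]}V^\delta+q^{-1}\sum_{z>u}\delta\nu_-(z)\big(w(-z)-w(-z-\varepsilon)\big)+o(1).$$
Let $\delta,\varepsilon\downarrow0$ and then $u\downarrow0$. This bound tends to zero by (A.3) and dominated convergence.

*Bounded variation.* For small $\delta$ one has $m_\delta>0$, and for $0\le x\le M$,
$$\frac{m_\delta}{\delta}\big(V^\delta(x+\delta)-V^\delta(x)\big)=qV^\delta(x)-h^\delta(x)-\sum_z\delta\nu(z)\big(V^\delta(x+z)-V^\delta(x)\big).$$
Either $h^\delta(x)=0$, or the left-hand side is positive by (4.4). In both cases
$$|V^\delta(x+\delta)-V^\delta(x)|\le\frac{\delta}{m_\delta}\Big(q|V^\delta(x)|+\sum_z\delta\nu(z)\,|V^\delta(x+z)-V^\delta(x)|\Big).\tag{A.4}$$
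By Proposition 4.1 and the bounds above, the total variation of $V^\delta$ on $[-1,L+1]$ is bounded uniformly in $\delta$.

Sum (A.4) over the sites of an interval in $[0,L]$ of length $\varepsilon\ge\delta$. The jumps with $|z|>1$ contribute $O(\varepsilon)$. For $|z|\le1$, the sum of $\delta|V^\delta(x+z)-V^\delta(x)|$ over these sites is at most a constant times $|z|\wedge\varepsilon$. Since $m_\delta\to c>0$, the oscillation of $V^\delta$ on the interval is at most
$$C\Big(\varepsilon+\int_{|z|\le1}(|z|\wedge\varepsilon)\,\nu(z)\,dz\Big),$$
which tends to zero with $\varepsilon$. ∎

## References

[1] Albrecher, H. and García Flores, B. (2022). Optimal dividend bands revisited: A gradient-based method and evolutionary algorithms. arXiv:2207.01329.

[2] Avram, F., Palmowski, Z. and Pistorius, M. R. (2007). On the optimal dividend problem for a spectrally negative Lévy process. *Ann. Appl. Probab.* **17** 156–180.

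[3] Avram, F., Palmowski, Z. and Pistorius, M. R. (2015). On Gerber–Shiu functions and optimal dividend distribution for a Lévy risk process in the presence of a penalty function. *Ann. Appl. Probab.* **25** 1868–1935.

[4] Azcue, P. and Muler, N. (2005). Optimal reinsurance and dividend distribution policies in the Cramér–Lundberg model. *Math. Finance* **15** 261–308.

[5] De Finetti, B. (1957). Su un'impostazione alternativa della teoria collettiva del rischio. *Trans. XVth Internat. Congress of Actuaries* **2** 433–443.

[6] Gerber, H. U. (1969). Entscheidungskriterien für den zusammengesetzten Poisson-Prozess. *Mitt. Verein. Schweiz. Versicherungsmath.* **69** 185–228.

[7] Karlin, S. (1968). *Total Positivity, Vol. I.* Stanford Univ. Press.

[8] Kushner, H. J. and Dupuis, P. (2001). *Numerical Methods for Stochastic Control Problems in Continuous Time*, 2nd ed. Springer.

[9] Kwaśnicki, M. (2019). Fluctuation theory for Lévy processes with completely monotone jumps. *Electron. J. Probab.* **24**.

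[10] Kyprianou, A. E., Rivero, V. and Song, R. (2010). Convexity and smoothness of scale functions and de Finetti's control problem. *J. Theoret. Probab.* **23** 547–564.

[11] Lewy, H. and Stampacchia, G. (1970). On the smoothness of superharmonics which solve a minimum problem. *J. Anal. Math.* **23** 227–236.

[12] Loeffen, R. L. (2008). On optimality of the barrier strategy in de Finetti's dividend problem for spectrally negative Lévy processes. *Ann. Appl. Probab.* **18** 1669–1680.

[13] Loeffen, R. L. (2009). An optimal dividends problem with transaction costs for spectrally negative Lévy processes. *Insurance Math. Econom.* **45** 41–48.

[14] Loeffen, R. L. and Renaud, J.-F. (2010). De Finetti's optimal dividends problem with an affine penalty function at ruin. *Insurance Math. Econom.* **46** 98–108.

[15] Pinkus, A. (2010). *Totally Positive Matrices.* Cambridge Univ. Press.

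[16] Sato, K. (1999). *Lévy Processes and Infinitely Divisible Distributions.* Cambridge Univ. Press.

[17] Schmidli, H. (2008). *Stochastic Control in Insurance.* Springer.

[18] Yuen, K. C. and Yin, C. (2011). On optimality of the barrier strategy for a general Lévy risk process. arXiv:1101.0447.
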